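\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\wi}{\widetilde}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\bar\partial}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\spn}{span}
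\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title{Complete systems of iterations for arbitrary normal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Dynamical sampling, completeness, normal and subnormal operators, bounded point evaluations, principal function}
\subjclass[2020]{47B15, 47B20, 42C30, 94A20}

\begin{document}

\begin{abstract}
Let $A$ be a bounded normal operator and $\G$ a countable set of vectors. Aldroubi, Cabrelli, \c{C}akmak, Molter and Petrosyan characterized the completeness of $\{A^ng: g\in\G,\ n\ge0\}$ when $A$ is reductive. We remove this hypothesis. The system is complete if and only if $\G$ is complete in almost every spectral fiber and a weighted infimum of Szeg\H{o} type vanishes at almost every point of the plane. We determine exactly which nonincreasing radial weights can be used; the constant weight fails already for two vectors. The criterion follows from an exact formula for the trace of the self-commutator of an arbitrary subnormal operator. We also deduce that this trace and the principal function are invariant under quasisimilarity of subnormal operators.
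\end{abstract}
\maketitle

\section{Introduction}

Let $A$ be a bounded normal operator on a separable complex Hilbert space $\HH$, and let $\G=\{g_1,g_2,\dots\}$ be a finite or infinite sequence of vectors. Put
\[
\PP=\spn\{A^ng: g\in\G,\ n\ge0\},\qquad \M=\overline{\PP},\qquad S=A|_\M,
\]
and let $P$ be the orthogonal projection onto $\M$. The system of iterations is complete when $\M=\HH$. This paper answers two questions.
\begin{enumerate}
\item[(I)] Which conditions on the spectral data of $A$ and $\G$ are necessary and sufficient for completeness?
\item[(II)] How can one read from these data how far $\M$ is from reducing $A$?
\end{enumerate}

Aldroubi, Cabrelli, \c{C}akmak, Molter and Petrosyan \cite[Theorem 3.1]{ACCMP} proved that completeness forces $\G$ to be complete in almost every fiber of the spectral representation of $A$. They proved the converse when $A$ is \emph{reductive}, that is, when all its invariant subspaces are reducing. We show that for a general normal operator exactly one more condition is needed:
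\begin{equation}\label{intro1}
\inf_{h\in\PP}\int_\CC\frac{\|\wi g(z)-(z-\lambda)\wi h(z)\|^2}{|z-\lambda|}\,d\mu(z)=0
\quad\text{for all $g\in\G$ and area-a.e. }\lambda\in\CC.
\end{equation}
Here $\mu$ is the scalar spectral measure and $\wi g$ is the spectral representation of $g$. More precisely, let $d(\lambda)$ be the number of independent evaluations at $\lambda$ that are bounded on $\PP$ for the weighted norm in \eqref{intro1}. Then
\begin{equation}\label{intro2}
\pi\,\|AP-PA\|_{\HS}^2=\int_\CC d(\lambda)\,dm(\lambda),
\end{equation}
where $m$ is area measure and the norm is the Hilbert--Schmidt norm. Nothing is assumed about the spectrum, the multiplicity, the size of $\G$, or the finiteness of either side.

For a single vector, Question (I) is the problem of density of the polynomials in an $L^2$ space. Thomson \cite{Thomson} proved that when they are not dense, there is a nonempty open set of bounded point evaluations. Thus the factor $|z-\lambda|^{-1}$ in \eqref{intro1} can be omitted if $|\G|=1$. For $N$ vectors, the closest results we know are Yang's. He obtained analytic bounded point evaluations where an $N\times N$ matrix of Cauchy transforms of annihilating measures is invertible, and gave a pure $2$-cyclic subnormal operator that has none \cite{Yang18}. He treated matrices of lower rank under an additional purity hypothesis \cite{Yang19}. We use the same matrix, with no restriction on its rank. The idea that a Cauchy transform produces bounded evaluations once the $L^2$ norm is slightly strengthened is due to Brennan \cite{Brennan}, who used $L^p$ norms with $p>2$. Fernstr\"om \cite{Fernstrom} showed that, for rational approximation, such evaluations may be absent when $p=2$.

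The left side of \eqref{intro2} equals $\pi\tr[S^*,S]$. The Berger--Shaw theorem \cite{BS} bounds it by $|\G|\,m(\sigma(S))$ for finite $\G$, and Feldman \cite{Feldman} computed it when $|\G|=1$. Assuming that it is finite, Carey and Pincus \cite{CP81} proved that it is the integral of an integer-valued function, the principal function of $S$. Off the spectrum of $A$, the link between Cauchy transforms and the index of $S-\lambda$ appears in Xia's analytic model \cite{Xia}. Formula \eqref{intro2} identifies the integer of Carey and Pincus almost everywhere, including on the spectrum of $A$, and it also decides when the trace is finite.

Question (I) comes from dynamical sampling: the samples $\la (A^*)^nf,g\ra$ determine every $f\in\HH$ exactly when $\M=\HH$. We refer to \cite{survey} for that subject, and to \cite{CMPP,KP} for progress on the frame problems raised in \cite{ACCMP}. Reductivity excludes natural evolutions. It fails for the bilateral shift \cite{Wermer} and whenever the spectrum has interior points \cite{Scroggs}. The latter happens for diffusion with drift on $L^2(\R^2)$, given by the Fourier multiplier $e^{-|\xi|^2+i\xi_1}$.

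\subsection{Contribution and organization}
Section \ref{prelim} fixes the notation. Section \ref{main} contains the completeness criterion (Theorem \ref{criterion}), the trace formula (Theorem \ref{trace}), and a form of the criterion that uses only the Gram matrix of the iterates (Theorem \ref{gap}). The main tool is a sharp inequality for the eigenvalues of a matrix of Cauchy transforms (Proposition \ref{AB}). In Section \ref{optimal} we show that $1/t$ can be replaced by a nonincreasing weight $\omega(t)$ only if $t\omega(t)$ and its reciprocal are both integrable near $0$, which is the condition assumed in Section \ref{main}. Section \ref{subnormal} gives the applications to subnormal operators.

\section{Notations and preliminaries}\label{prelim}

We write $D(\lambda,t)$ for an open disc and $\D=D(0,1)$. Unless another measure is named, ``a.e.'' refers to $m$. Dimensions and ranks take values in $\{0,1,\dots,\infty\}$.

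Let $\Omega_j=\{1,\dots,j\}$ and $\Omega_\infty=\N$. By the spectral theorem with multiplicity \cite[Ch.~IX]{Conway}, there are mutually singular measures $\mu_j$, $1\le j\le\infty$, and a unitary map $x\mapsto\wi x=(\wi x_j)$ from $\HH$ onto $\bigoplus_jL^2(\mu_j;\ell^2(\Omega_j))$ that turns $A$ into multiplication by $z$. We put $\mu=\sum_j\mu_j$.

\begin{theorem}[{\cite[Theorem 3.1]{ACCMP}}]\label{old}
If $\M=\HH$, then
\begin{equation}\label{fiber}
\{\wi g_j(z)\}_{g\in\G}\text{ is complete in }\ell^2(\Omega_j)\text{ for $\mu_j$-a.e. $z$},\qquad 1\le j\le\infty.
\end{equation}
For reductive $A$ the converse holds.
\end{theorem}

Let $E$ be the spectral measure of $A$. For $x,y\in\HH$ put
\[
\mu_{x,y}(B)=\la E(B)x,y\ra=\sum_j\int_B\la\wi x_j(z),\wi y_j(z)\ra\,d\mu_j(z),\qquad \mu_x=\mu_{x,x}.
\]
We will often use the Cauchy--Schwarz inequality in the form
$\int|\varphi\psi|\,d|\mu_{x,y}|\le\|\varphi\|_{L^2(\mu_x)}\|\psi\|_{L^2(\mu_y)}$.
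Recall also that
\begin{equation}\label{kernel}
\int_{D(a,R)}\frac{dm(\lambda)}{|z-\lambda|}\le2\pi R\quad(z\in\CC),\qquad
\int_{D(0,R)}\frac{dm(\lambda)}{z-\lambda}=\pi\bar z\quad(|z|<R).
\end{equation}
Hence the following Cauchy transform converges absolutely for a.e.\ $\lambda$ and is locally integrable:
\begin{equation}\label{cauchy}
\Ca_\lambda(x,y)=\int\frac{d\mu_{x,y}(z)}{z-\lambda},\qquad
\int_{D(0,R)}|\Ca_\lambda(x,y)|\,dm(\lambda)\le2\pi R\,\|x\|\|y\|.
\end{equation}

\begin{definition}
A \emph{weight} is a nonincreasing function $\omega:(0,\infty)\to(0,\infty)$, extended by $\omega(0)=\omega(0+)\le\infty$. It is \emph{admissible} if
\[
\int_0^1t\,\omega(t)\,dt<\infty\qquad\text{and}\qquad\int_0^1\frac{dt}{t\,\omega(t)}<\infty.
\]
For $x\in\HH$ and $\lambda\in\CC$ we set $\|x\|_{\lambda,\omega}^2=\int\omega(|z-\lambda|)\,d\mu_x(z)\in[0,\infty]$.
\end{definition}

The weights $t^{-\alpha}$, $0<\alpha<2$, and $\log^\beta(e+1/t)$, $\beta>1$, are admissible. Since $t^2\omega(t)\le2\int_0^ts\,\omega(s)\,ds$, the first of the two conditions alone gives
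\begin{equation}\label{absorb}
\|(A-\lambda)x\|_{\lambda,\omega}\le C_{\lambda,\omega}\|x\|,\qquad x\in\HH.
\end{equation}

Call $\lambda$ \emph{regular} for $x$ if $\sup_{t>0}t^{-2}\mu_x(D(\lambda,t))<\infty$. By the differentiation theorem for measures, a.e.\ $\lambda$ is regular for a given $x$. The vectors for which a given $\lambda$ is regular form a linear space invariant under $A$, and $E(\{\lambda\})$ vanishes on it. For $0<\eps<1/3$ write
\[
\rho_\eps(z)=\max(\eps,|z-\lambda|),\qquad L_\eps=\big(\log(1/\eps)\big)^{1/2}>1.
\]

\begin{lemma}\label{regular}
Let $Z$ be a finite dimensional space of vectors for which $\lambda$ is regular. There is a constant $C$ such that, for $x\in Z$ and $0<\eps<1/3$,
\begin{equation}\label{growth}
\mu_x\big(\overline{D(\lambda,\eps)}\big)\le C\eps^2\|x\|^2,\qquad
\int\frac{d\mu_x}{\rho_\eps^2}\le CL_\eps^2\|x\|^2,\qquad
\int\frac{d\mu_x}{\rho_\eps^4}\le \frac{C}{\eps^{2}}\|x\|^2.
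\end{equation}
Moreover, for every admissible $\omega$,
\begin{equation}\label{finite}
\|x\|_{\lambda,\omega}<\infty,\qquad\int\frac{d\mu_x(z)}{|z-\lambda|^2\,\omega(|z-\lambda|)}<\infty.
\end{equation}
\end{lemma}

\begin{proof}
Expanding $x$ in an orthonormal basis of $Z$ gives the first estimate, for all radii. The others follow by summing over the annuli $2^{-k-1}<|z-\lambda|\le2^{-k}$. For \eqref{finite}, note that monotonicity and admissibility give $\sum_{k\ge0}\big(4^{-k}\omega(2^{-k})+1/\omega(2^{-k})\big)<\infty$.
\end{proof}

For $e\in\M$ we have $\|Se\|^2-\|S^*e\|^2=\|(I-P)A^*e\|^2$, so $[S^*,S]=S^*S-SS^*\ge0$. Since $AP-PA=-PA(I-P)$, every orthonormal basis $\{e_k\}$ of $\M$ satisfies
\begin{equation}\label{HS}
\|AP-PA\|_\HS^2=\sum_k\|(I-P)A^*e_k\|^2=\tr[S^*,S].
\end{equation}
We will need the trace formula of Helton--Howe and Carey--Pincus \cite{HH,CP77}; see also \cite{MP}.

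\begin{theorem}\label{HHCP}
Let $S$ be a bounded operator such that $[S^*,S]$ is positive and of trace class. There is a compactly supported function $\gamma_S\ge0$ in $L^1(m)$, the principal function of $S$, such that
\[
\tr\,[p(S,S^*),q(S,S^*)]=\frac1\pi\int(\db p\,\partial q-\partial p\,\db q)\,\gamma_S\,dm
\]
for all polynomials $p,q$ in $z,\bar z$, with any ordering of the factors $S,S^*$. In particular, $\pi\tr[S^*,S]=\int\gamma_S\,dm$.
\end{theorem}

\section{Complete systems without reductivity}\label{main}

This section characterizes completeness for all normal operators. We state the results first and prove them in Section \ref{proofs}.

\begin{theorem}\label{criterion}
Let $A$ be a bounded normal operator, $\G$ a countable set of vectors, and $\omega$ an admissible weight. The system $\{A^ng\}_{g\in\G,\,n\ge0}$ is complete in $\HH$ if and only if the fiber condition \eqref{fiber} holds and
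\begin{equation}\label{szego}
\inf_{h\in\PP}\|g-(A-\lambda)h\|_{\lambda,\omega}=0\qquad\text{for all $g\in\G$ and a.e. }\lambda\in\CC.
\end{equation}
\end{theorem}

To measure the failure of \eqref{szego}, we count the functionals that obstruct it.

\begin{definition}
A \emph{point evaluation} at $\lambda$ is a linear functional $\ell$ on $\PP$ that vanishes on $(A-\lambda)\PP$. Equivalently,
\[
\ell\Big(\sum_kp_k(A)g_k\Big)=\sum_kp_k(\lambda)\,\ell(g_k)
\]
for all finite families of polynomials $p_k$. It is \emph{$\omega$-bounded} if $|\ell(h)|\le C\|h\|_{\lambda,\omega}$ on $\PP$ for some $C>0$. We denote by $d_\omega(\lambda)\le|\G|$ the dimension of the space of $\omega$-bounded point evaluations at $\lambda$.
\end{definition}

\begin{theorem}\label{trace}
Let $A$ be a bounded normal operator and $\G$ a countable set of vectors. Outside a set of area zero, the functions $d_\omega$ with $\omega$ admissible all coincide with one measurable function $d$. Up to a null set, $d$ depends only on $A$ and $\M$, and
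\begin{equation}\label{formula}
\pi\|AP-PA\|_\HS^2=\pi\tr[S^*,S]=\int_\CC d\,dm\ \in[0,\infty].
\end{equation}
When this quantity is finite, $\gamma_S=d$ a.e.
\end{theorem}

\begin{remark}
If $A$ is reductive, then $AP=PA$. So $d=0$ a.e., condition \eqref{szego} holds automatically, and Theorem \ref{criterion} becomes Theorem \ref{old}. As in \cite{ACCMP}, the criterion also applies to each truncated system $\{A^ng\}_{g\in\G,\,0\le n<L(g)}$ whose closed span is $\M$.
\end{remark}

\begin{example}
Let $A$ be multiplication by $z$ on $L^2$ of the unit circle, and $\G=\{g\}$. For $|\lambda|\ne1$ the weighted norm is equivalent to the usual one. The infimum in \eqref{szego} vanishes for $|\lambda|>1$. By Szeg\H{o}'s theorem, it vanishes for $|\lambda|<1$ exactly when $\log|g|$ is not integrable. So Theorem \ref{criterion} gives the classical description of the cyclic vectors of the bilateral shift. If $\log|g|$ is integrable, then $d$ is the indicator function of $\D$ and all the terms of \eqref{formula} equal $\pi$.
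\end{example}

The weight can be traded for a penalty on the size of $h$. For finite $n\le|\G|$ and $v\in\CC^n$, write $g(v)=\sum_{k\le n}v_kg_k$. Define a positive semidefinite $n\times n$ matrix $\Gamma_n(\lambda,\eps)$ by
\[
\la\Gamma_n(\lambda,\eps)v,v\ra=\inf_{h\in\PP}\Big(\|g(v)-(A-\lambda)h\|^2+\eps^2\|h\|^2\Big).
\]
The right side is a Hermitian form in $v$, being the squared distance from $(g(v),0)$ to a subspace of $\HH\oplus\HH$. It depends only on the inner products $\la A^ig_k,A^jg_l\ra$.

\begin{theorem}\label{gap}
For a.e.\ $\lambda$ there are integers $r_1(\lambda)\le r_2(\lambda)\le\cdots$, with supremum $d(\lambda)$, that have the following property. For each $n$ there are $c,C>0$ such that, for all small $\eps$, the matrix $\Gamma_n(\lambda,\eps)$ has
\[
r_n(\lambda)\text{ eigenvalues}\ \ge\frac{c}{\log(1/\eps)}\qquad\text{and}\qquad
n-r_n(\lambda)\text{ eigenvalues}\ \le C\eps^2\log(1/\eps).
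\]
Consequently, \eqref{szego} holds if and only if, for all $g\in\G$ and a.e.\ $\lambda$,
\[
\lim_{\eps\to0}\ \log(1/\eps)\,\inf_{h\in\PP}\big(\|g-(A-\lambda)h\|^2+\eps^2\|h\|^2\big)=0.
\]
\end{theorem}

\subsection{Proofs of Theorems in Section \ref{main}}\label{proofs}

We first identify $d_\omega$ with the rank of a matrix of Cauchy transforms. We then bound the trace from above and from below by the integral of this rank.

Fix a sequence $f_1,f_2,\dots$ whose span is dense in $\M^\perp$. For $\lambda$ regular for all the $g_k$ and $f_j$, put
\[
K_n(\lambda)=\{v\in\CC^n:\Ca_\lambda(g(v),f_j)=0\text{ for all }j\},\qquad
r_n(\lambda)=n-\dim K_n(\lambda).
\]
Then $r(\lambda)=\sup_nr_n(\lambda)$ is the rank of the matrix $(\Ca_\lambda(g_k,f_j))_{j,k}$. Let $\Pi_n(\lambda)$ be the orthogonal projection of $\CC^n$ onto $K_n(\lambda)$. It is a measurable function of $\lambda$, since it equals $\lim_{J\to\infty}(I+Jc_J^*c_J)^{-1}$ with $c_J=(\Ca_\lambda(g_k,f_j))_{j\le J,\,k\le n}$.

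Let $\Lambda$ be the set of points that are regular for all the $g_k$ and $f_j$ and are Lebesgue points of all the $\Pi_n$. Its complement has area zero. For $\lambda\in\Lambda$ we write $T=S-\lambda$. This operator on $\M$ is injective, because $E(\{\lambda\})$ vanishes on $\M$. The constants below may depend on $\lambda$ but not on $\eps$.

\begin{lemma}\label{division}
Let $\lambda\in\Lambda$, and let $\Pi_n^\eps$ be the mean of $\Pi_n$ over $D(\lambda,\eps)$. For $v\in K_n(\lambda)$ there are $h_\eps,y_\eps\in\M$ such that
\[
Th_\eps=g(\Pi_n^\eps v)+y_\eps,\qquad\|h_\eps\|\le CL_\eps|v|,\qquad\|y_\eps\|\le C\eps L_\eps|v|,
\]
with $C$ independent of $v$. Moreover, $\|y_\eps\|_{\lambda,\omega}\to0$ as $\eps\to0$ for every admissible $\omega$.
\end{lemma}

\begin{proof}
Let $u(\zeta)=\Pi_n(\zeta)v$, and for $k\le n$ put
\[
\varphi_k(z)=\frac1{\pi\eps^2}\int_{D(\lambda,\eps)}\frac{u_k(\zeta)}{z-\zeta}\,dm(\zeta),\qquad
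\psi_k(z)=\frac1{\pi\eps^2}\int_{D(\lambda,\eps)}\frac{(\zeta-\lambda)u_k(\zeta)}{z-\zeta}\,dm(\zeta).
\]
Then $(z-\lambda)\varphi_k(z)=(\Pi_n^\eps v)_k+\psi_k(z)$. Using \eqref{kernel} when $|z-\lambda|\le2\eps$, and $|z-\zeta|\ge|z-\lambda|/2$ otherwise, we get
\[
|\varphi_k|\le4|v|/\rho_\eps,\qquad|\psi_k|\le4\eps|v|/\rho_\eps.
\]
Set $h_\eps=\sum_k\varphi_k(A)g_k$ and $y_\eps=\sum_k\psi_k(A)g_k$. By Fubini's theorem,
\[
\la h_\eps,f_j\ra=\frac1{\pi\eps^2}\int_{D(\lambda,\eps)}\Ca_\zeta\big(g(u(\zeta)),f_j\big)\,dm(\zeta)=0,
\]
since $u(\zeta)\in K_n(\zeta)$. So $h_\eps\in\M$, and then $y_\eps=(A-\lambda)h_\eps-g(\Pi_n^\eps v)\in\M$. The norm estimates follow from \eqref{growth}. The last assertion follows from \eqref{finite} and dominated convergence.
\end{proof}

\begin{lemma}\label{rank}
\begin{enumerate}[(a)]
\item If $\lambda\in\Lambda$ and $\omega$ is admissible, then $d_\omega(\lambda)=r(\lambda)$.
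\item For finite families $x_k\in\M$ and $y_j\in\M^\perp$, we have $\rank(\Ca_\lambda(x_k,y_j))_{j,k}\le r(\lambda)$ a.e.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $f\in\M^\perp$ and that $\lambda\in\Lambda$ is regular for $f$. For $h\in\PP$,
\[
|\Ca_\lambda(h,f)|\le\|h\|_{\lambda,\omega}\Big(\int\frac{d\mu_f(z)}{|z-\lambda|^2\omega(|z-\lambda|)}\Big)^{1/2},
\qquad \Ca_\lambda((A-\lambda)h,f)=\la h,f\ra=0.
\]
By \eqref{finite}, $\Ca_\lambda(\cdot,f)$ is an $\omega$-bounded point evaluation. Taking $f=f_j$ gives $r(\lambda)\le d_\omega(\lambda)$.

Conversely, let $v\in K_n(\lambda)$. Since $\Pi_n^\eps v\to v$, Lemma \ref{division} gives $\|g(v)-Th_\eps\|_{\lambda,\omega}\to0$. By \eqref{absorb} we may replace $h_\eps$ with a nearby element of $\PP$. Hence every $\omega$-bounded point evaluation $\ell$ satisfies $\sum_{k\le n}v_k\ell(g_k)=0$. The vectors $(\ell(g_k))_{k\le n}$ therefore lie in a space of dimension $r_n(\lambda)$. A point evaluation is determined by its values on $\G$, so finitely many independent ones remain independent on $g_1,\dots,g_n$ for some $n$. Thus $d_\omega(\lambda)\le r(\lambda)$.

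(b) Almost every $\lambda\in\Lambda$ is regular for all the $y_j$. If the $x_k$ lie in $\PP$, the assertion follows from (a) and the first paragraph of its proof. In general, approximate the $x_k$ by elements of $\PP$. By \eqref{cauchy}, a subsequence of the corresponding matrices converges a.e., and rank is lower semicontinuous.
\end{proof}

The upper bound for the trace comes from the next inequality. For $n=1$ it is a form of the Ahlfors--Beurling estimate \cite{AhB}, whose connection with the norm of the self-commutator of a subnormal operator was developed by Axler and Shapiro \cite{AS}. For a square matrix $b$ with eigenvalues $\beta_i$, listed with algebraic multiplicity, put
\[
\Phi(b)=\sum_i(2\re\beta_i-1)^+.
\]

\begin{proposition}\label{AB}
Let $A$ be a bounded normal operator and $x_1,\dots,x_n,y_1,\dots,y_n\in\HH$. Put $F=\sum_k\la\cdot,y_k\ra x_k$ and $b(\lambda)=(\Ca_\lambda(x_k,y_j))_{j,k=1}^n$. Then
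\[
\int_\CC\Phi(b(\lambda))\,dm(\lambda)\le\pi\|F\|_\HS^2.
\]
\end{proposition}

\begin{proof}
Suppose first that $\dim\HH=N<\infty$ and that $A$ has simple eigenvalues. Let $\lambda_1(w),\dots,\lambda_N(w)$ be the eigenvalues of $A-wF$, $w\in\CC$. For $\lambda\notin\sigma(A)$,
\[
\prod_{i=1}^N(\lambda-\lambda_i(w))=\det(\lambda-A+wF)=\det(\lambda-A)\det(I_n-wb(\lambda)).
\]
So the zeros $w$ of this polynomial are the reciprocals of the nonzero eigenvalues of $b(\lambda)$, with multiplicity. Thus $\Phi(b(\lambda))$ is the sum, over these zeros, of
\[
p(w)=\big(2\re(1/w)-1\big)^+=\frac{(1-|w-1|^2)^+}{|w|^2}.
\]
The $\lambda_i$ are algebraic functions. They are locally holomorphic off a finite set, and single valued once the plane is cut along finitely many rays. Their values on the cuts, their critical values, and the values of the constant branches form a set of area zero. For $\lambda$ outside this set, the multiplicity of a zero $w$ is the number of indices $i$ with $\lambda_i(w)=\lambda$. The change of variables formula, applied to each branch, gives
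\begin{equation}\label{area}
\int\Phi(b(\lambda))\,dm(\lambda)=\int_{D(1,1)}p(w)\sum_i|\lambda_i'(w)|^2\,dm(w).
\end{equation}

Consider the continuous function
\[
V(w)=\sum_i|\lambda_i(w)|^2-\|A\|_\HS^2+2\re\big(w\tr(FA^*)\big).
\]
Off a finite set it is smooth, with Laplacian $4\sum_i|\lambda_i'|^2$. Hence it is subharmonic on $\CC$. Schur's inequality $\sum_i|\lambda_i(w)|^2\le\|A-wF\|_\HS^2$ gives
\[
V(w)\le|w|^2\|F\|_\HS^2,
\]
and $V(0)=0$ because $A$ is normal. Since the eigenvalues of $A$ are simple, $V$ is smooth near $0$. It follows that $\nabla V(0)=0$.

On the boundary of $D(1,1)$ we have $|w|^2=2\re w$. So the harmonic extension of the boundary values of $V$ is at most $2t\|F\|_\HS^2$ at a point $t\in(0,1)$. The Green function of this disc is
\[
G(t,w)=\frac12\log\Big(1+\frac{t(2-t)(1-|w-1|^2)}{|w-t|^2}\Big),
\]
and the Poisson--Jensen formula yields
\[
\frac2\pi\int_{D(1,1)}G(t,w)\sum_i|\lambda_i'(w)|^2\,dm(w)\le2t\|F\|_\HS^2-V(t).
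\]
Divide by $t$ and let $t\to0$. Then $G(t,w)/t\to p(w)$ and $V(t)/t\to0$. Fatou's lemma and \eqref{area} prove the proposition in this case.

The function $\Phi$ is continuous and nonnegative. By Fatou's lemma, the inequality therefore passes to a.e.\ limits of $b$ with $F$ fixed. Perturbing the eigenvalues of $A$, we obtain it for all normal matrices. It then holds whenever $A$ has finite spectrum, because the $x_k$ and $y_k$ lie in a finite dimensional reducing subspace. For general $A$, choose simple Borel functions $\theta_\nu$ converging to $z$ uniformly on $\sigma(A)$. The normal operators $\theta_\nu(A)$ have finite spectrum, and their matrices $b_\nu$ have entries
\[
\int\frac{d\mu_{x_k,y_j}(z)}{\theta_\nu(z)-\lambda}.
\]
By continuity of translations in $L^1_{\rm loc}$, we have $b_\nu\to b$ in $L^1_{\rm loc}(m)$. A subsequence converges a.e., which finishes the proof.
\end{proof}

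For the lower bound we cannot use eigenvectors of $S^*$, since there may be none (Example \ref{dbar}). We use truncated Cauchy kernels instead. For $\lambda\in\Lambda$ and $f\in\M^\perp$, put
\[
k_\eps f=P\int_{|z-\lambda|>\eps}\frac{dE(z)f}{\bar z-\bar\lambda}\in\M.
\]

\begin{lemma}\label{kernels}
Let $\lambda\in\Lambda$, and let $Z\subset\spn\{f_j\}$ be a finite dimensional subspace. There is a constant $C$ such that, for $f\in Z$ and $h\in\M$,
\[
\|k_\eps f\|\le CL_\eps\|f\|,\qquad\|T^*k_\eps f\|\le C\eps\|f\|,\qquad
|\la h,k_\eps f\ra|\le\frac C\eps\|Th\|\|f\|.
\]
For each $h\in\PP$, $\la h,k_\eps f\ra\to\Ca_\lambda(h,f)$ as $\eps\to0$, uniformly on the unit sphere of $Z$.
\end{lemma}

\begin{proof}
We have $\la h,k_\eps f\ra=\int_{|z-\lambda|>\eps}(z-\lambda)^{-1}d\mu_{h,f}$. The first and third estimates follow from \eqref{growth} by Cauchy--Schwarz. Since $\la h,f\ra=0$, we also have $\la Th,k_\eps f\ra=-\mu_{h,f}(\overline{D(\lambda,\eps)})$, which gives the second. The limit holds by dominated convergence, and it is uniform because $Z$ has finite dimension.
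\end{proof}

\begin{lemma}\label{lower}
If $\tr[S^*,S]<\infty$, then $r\le\gamma_S$ a.e.
\end{lemma}

\begin{proof}
Let $\lambda\in\Lambda$ be a Lebesgue point of $\gamma_S$. Since $T^*T-TT^*=[S^*,S]\ge0$, the operator
\[
\Delta_\eps=\eps^2(TT^*+\eps^2)^{-1}-\eps^2(T^*T+\eps^2)^{-1}
\]
is positive. We first compute its trace. As $(T^*T)^k-(TT^*)^k=[T^*(TT^*)^{k-1},T]$, Theorem \ref{HHCP} gives
\[
\tr\big(\varphi(T^*T)-\varphi(TT^*)\big)=\frac1\pi\int\varphi'(|z-\lambda|^2)\gamma_S(z)\,dm(z)
\]
for polynomials $\varphi$. This extends to $\varphi(x)=\eps^2/(x+\eps^2)=\sum_{k\ge0}\eps^2(c-x)^k/(c+\eps^2)^{k+1}$, with $c$ large. Indeed, the trace norm of $(c-T^*T)^k-(c-TT^*)^k$ is at most $kc^{k-1}\tr[S^*,S]$. Hence
\begin{equation}\label{poisson}
\tr\Delta_\eps=\frac1\pi\int\frac{\eps^2\,\gamma_S(z)}{(|z-\lambda|^2+\eps^2)^2}\,dm(z)\longrightarrow\gamma_S(\lambda)\qquad(\eps\to0).
\end{equation}

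Let $s\le r(\lambda)$ be a positive integer, and consider the positive operator
\[
R_\eps=I-\Delta_\eps=TT^*(TT^*+\eps^2)^{-1}+\eps^2(T^*T+\eps^2)^{-1}.
\]
We will find $s$-dimensional subspaces, depending on $\eps$, on which $\la R_\eps x,x\ra\le o(1)\|x\|^2$. Since $\Delta_\eps\ge0$, this gives $\tr\Delta_\eps\ge s-o(1)$, and the lemma follows from \eqref{poisson}.

Choose an $s$-dimensional space $Z\subset\spn\{f_j\}$ on which $f\mapsto\Ca_\lambda(\cdot,f)|_\PP$ is injective. Let $Z_0$ consist of those $f\in Z$ for which this functional is bounded in the norm of $\HH$, and write $Z=Z_0\oplus Z_1$. (If a summand is zero, its part of the argument is omitted.)

The vectors of $\M$ that represent the functionals coming from $Z_0$ form a subspace $X_0\subset\ker T^*$ with $\dim X_0=\dim Z_0$. Since $T$ is injective, $\eps^2(T^*T+\eps^2)^{-1}\to0$ strongly. So $\la R_\eps x,x\ra\le o(1)\|x\|^2$ on $X_0$.

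Next, we claim that
\[
\kappa_\eps:=\min\{\|k_\eps f\|:f\in Z_1,\ \|f\|=1\}\longrightarrow\infty.
\]
Otherwise there are $\eps_i\to0$ and unit vectors $f^{(i)}\to f$ in $Z_1$ with $\|k_{\eps_i}f^{(i)}\|\le C$. By Lemma \ref{kernels}, $|\Ca_\lambda(h,f)|=\lim_i|\la h,k_{\eps_i}f^{(i)}\ra|\le C\|h\|$ on $\PP$. Then $f\in Z_0$, a contradiction. In particular, $X_\eps=k_\eps Z_1$ has the same dimension as $Z_1$ for small $\eps$.

Let $x=k_\eps f$ with $f\in Z_1$, and put $h=(T^*T+\eps^2)^{-1}x$. By Lemma \ref{kernels},
\[
\|Th\|^2\le\la h,x\ra\le C\eps^{-1}\|Th\|\|f\|,
\]
so that $\eps^2\la h,x\ra\le C^2\|f\|^2$. Therefore
\[
\la R_\eps x,x\ra\le\eps^{-2}\|T^*x\|^2+\eps^2\la h,x\ra\le2C^2\|f\|^2\le2C^2\kappa_\eps^{-2}\|x\|^2.
\]

Finally, the inner products of a fixed vector of $\PP$ with the unit vectors of $X_\eps$ are $O(1/\kappa_\eps)$, again by Lemma \ref{kernels}. Since $\PP$ is dense in $\M$ and $X_0$ has finite dimension, the angle between $X_0$ and $X_\eps$ tends to $\pi/2$. Thus, for small $\eps$, we have $\|x_0+x_1\|^2\ge\frac12(\|x_0\|^2+\|x_1\|^2)$ whenever $x_0\in X_0$ and $x_1\in X_\eps$. The space $X_0+X_\eps$ then has dimension $s$, and for $x=x_0+x_1$ the positivity of $R_\eps$ gives
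\[
\la R_\eps x,x\ra\le2\la R_\eps x_0,x_0\ra+2\la R_\eps x_1,x_1\ra\le o(1)\|x\|^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{trace}]
By Lemma \ref{rank}(a), the first assertion holds with $d=r$. If two sets generate the same space $\M$, Lemma \ref{rank}(b) applied in both directions shows that their functions $d$ agree a.e.

Let $x_1,\dots,x_n\in\M$ be orthonormal. Put $y_k=(I-P)A^*x_k$ and $\tau=\sum_k\|y_k\|^2$. With $F$ and $b$ as in Proposition \ref{AB}, we have $\|F\|_\HS^2=\tau$. For $R>\|A\|$, Fubini's theorem and \eqref{kernel} give
\[
\int_{D(0,R)}\tr b(\lambda)\,dm(\lambda)=\pi\sum_k\la A^*x_k,y_k\ra=\pi\tau.
\]
A matrix $b$ has at most $\rank b$ nonzero eigenvalues, so $2\re\tr b\le\rank b+\Phi(b)$. Integrating, and using Lemma \ref{rank}(b) and Proposition \ref{AB}, we obtain
\[
2\pi\tau\le\int d\,dm+\pi\tau.
\]
By \eqref{HS}, it follows that $\pi\tr[S^*,S]\le\int d\,dm$. This proves \eqref{formula} if the trace is infinite. If it is finite, Lemma \ref{lower} gives $d\le\gamma_S$ a.e., while
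\[
\int\gamma_S\,dm=\pi\tr[S^*,S]\le\int d\,dm.
\]
Hence $d=\gamma_S$ a.e., and \eqref{formula} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
For $\lambda\in\Lambda$, $\|\cdot\|_{\lambda,\omega}$ is a finite norm on $\PP=\spn\G+(A-\lambda)\PP$. By the Hahn--Banach theorem, the infima in \eqref{szego} all vanish at $\lambda$ if and only if $d(\lambda)=0$. By Theorem \ref{trace}, condition \eqref{szego} is therefore equivalent to $AP=PA$.

If the system is complete, then $P=I$, so \eqref{szego} holds, and \eqref{fiber} holds by Theorem \ref{old}. Conversely, assume both conditions. Then $P$ commutes with $A$ and $A^*$, hence with $E$. For $f\in\M^\perp$ and $g\in\G$ this gives $\mu_{g,f}=0$, that is, $\la\wi g_j(z),\wi f_j(z)\ra=0$ for $\mu_j$-a.e.\ $z$ and all $j$. Since $\G$ is countable, \eqref{fiber} implies $f=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
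Let $\lambda\in\Lambda$, with $r_n(\lambda)$ as above. The infimum defining $\Gamma_n$ is unchanged if $h$ ranges over $\M$. For small $\eps$ we have $|\Pi_n^\eps v|\ge|v|/2$ on $K_n(\lambda)$. So Lemma \ref{division} gives
\[
\la\Gamma_nw,w\ra\le C\eps^2L_\eps^2|w|^2,\qquad w\in\Pi_n^\eps K_n(\lambda),
\]
and this subspace has dimension $n-r_n(\lambda)$.

Choose $J$ such that $K_n(\lambda)$ is already defined by the equations with $j\le J$. By the limit in Lemma \ref{kernels}, there is $c>0$ such that $\sum_{j\le J}|\la g(v),k_\eps f_j\ra|\ge c|v|$ for all $v\perp K_n(\lambda)$ and all small $\eps$. On the other hand, for $h\in\M$,
\[
|\la g(v),k_\eps f_j\ra|\le|\la g(v)-Th,k_\eps f_j\ra|+|\la h,T^*k_\eps f_j\ra|
\le CL_\eps\big(\|g(v)-Th\|+\eps\|h\|\big).
\]
Hence $\la\Gamma_nv,v\ra\ge c'L_\eps^{-2}|v|^2$ on $K_n(\lambda)^\perp$, which has dimension $r_n(\lambda)$. The min--max principle gives the eigenvalue bounds.

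The infima in the last assertion are the diagonal entries of the matrices $\Gamma_n$. By the eigenvalue bounds, $L_\eps^2\tr\Gamma_n\to0$ for every $n$ if and only if $d(\lambda)=0$.
\end{proof}

\section{Optimality of the weights}\label{optimal}

In view of Thomson's theorem, one might hope to take $\omega=1$ in Theorem \ref{criterion}. This is false for two vectors. In fact, the class of admissible weights cannot be enlarged at all.

\begin{theorem}\label{sharp}
For a weight $\omega$, the following are equivalent.
\begin{enumerate}[(a)]
\item $\omega$ is admissible.
\item For every bounded normal $A$ and every countable $\G$, completeness is equivalent to \eqref{fiber} together with \eqref{szego}.
\item The same equivalence holds whenever $|\G|\le2$.
\end{enumerate}
\end{theorem}

Thus $\log^\beta(e+1/t)$ gives a correct criterion for $\beta>1$, but not for $\beta=1$.

We use Bram's theorem \cite{Bram} that multiplication by $z$ on $L^2(\nu)$ has a cyclic vector for every compactly supported finite measure $\nu$. Let $u$ be such a vector for $L^2(\D)=L^2(m|_\D)$. Multiplication by $\min(|u|,1)/u$ is bounded and has dense range, so we may assume that $0<u\le1$. The next example is built on the graph of $\db$. Spaces of this kind were used by Putinar \cite{Putinar} for a different purpose.

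\begin{example}\label{dbar}
Let $A$ be multiplication by $z$ on $\HH=L^2(\D)\oplus L^2(\D)$. The operator
\[
\mathcal Kv(z)=\frac1\pi\int_\D\frac{v(\zeta)}{z-\zeta}\,dm(\zeta)
\]
is bounded on $L^2(\D)$ and on $L^\infty(\D)$, and $\db\mathcal Kv=v$ in the sense of distributions on $\D$. Take
\[
g_1=(1,0),\qquad g_2=(\mathcal Ku,u).
\]
Condition \eqref{fiber} holds because $u>0$. If $q$ is a polynomial, so is $q\,\mathcal Ku-\mathcal K(qu)$. Hence $\PP$ consists of the pairs $(p+\mathcal K(qu),qu)$ with $p,q$ polynomials. The functions $qu$ are dense in $L^2(\D)$, and the polynomials are dense in the Bergman space of $\D$. Therefore
\[
\M=\{(\chi,\db\chi):\ \chi,\db\chi\in L^2(\D)\}\ne\HH.
\]
If $x=(\chi,\db\chi)$ and $\bar zx$ both lie in $\M$, then $\chi=0$. So $\M$ contains no nonzero reducing subspace of $A$, that is, $S$ is pure. The proof below, with $\omega=1$, shows that $S-\lambda$ has dense range for every $\lambda\in\CC$. Thus $S$ is a pure subnormal operator with two generators whose adjoint has no eigenvalues.
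\end{example}

\begin{proof}[Proof of Theorem \ref{sharp}]
By Theorem \ref{criterion}, (a) implies (b), and (b) clearly implies (c). Suppose that $\omega$ is not admissible.

Assume first that $\int_0^1t\omega(t)\,dt<\infty$, so that $\int_0^1dt/(t\omega(t))=\infty$. We show that the incomplete system of Example \ref{dbar} satisfies \eqref{szego} at every $\lambda$. Let $g=(\chi,\db\chi)$ be $g_1$ or $g_2$. Both its entries are bounded. For $0<a<b<1$ put $Q=\int_a^bdt/(t\omega(t))$. Let $\eta$ be the Lipschitz function that equals $1$ for $|z-\lambda|\le a$, vanishes for $|z-\lambda|\ge b$, and in between is given by
\[
\eta(z)=\frac1Q\int_{|z-\lambda|}^b\frac{dt}{t\omega(t)}.
\]
Then $\int|\nabla\eta|^2\omega(|z-\lambda|)\,dm=2\pi/Q$. Put $\chi_1=(1-\eta)\chi/(z-\lambda)$ and $h=(\chi_1,\db\chi_1)\in\M$. We have
\[
g-(A-\lambda)h=(\eta\chi,\ \eta\,\db\chi+\chi\,\db\eta),
\]
and hence
\[
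\|g-(A-\lambda)h\|_{\lambda,\omega}^2\le C\Big(\int_0^bt\omega(t)\,dt+\frac1Q\Big).
\]
The right side is arbitrarily small if we choose first $b$ and then $a$ small. By \eqref{absorb}, $h$ can be replaced with an element of $\PP$. So \eqref{szego} holds and (c) fails.

Assume now that $\int_0^1t\omega(t)\,dt=\infty$, and consider the complete system $\{z^nu\}_{n\ge0}$ in $L^2(\D)$. For a.e.\ $\lambda\in\D$ there is $c>0$ such that $\mu_u(D(\lambda,t))\ge c\,m(D(\lambda,t))$ for small $t$. Given a polynomial $q$, choose a small $\delta$ such that $|1-(z-\lambda)q|\ge1/2$ on $D(\lambda,\delta)$. The superlevel sets of $\omega(|z-\lambda|)$ in this disc are concentric discs, so
\[
\|u-(z-\lambda)qu\|_{\lambda,\omega}^2\ge\frac c4\int_{D(\lambda,\delta)}\omega(|z-\lambda|)\,dm(z)=\infty.
\]
Thus \eqref{szego} fails for a complete system, and again (c) fails.
\end{proof}

\section{Applications to subnormal operators}\label{subnormal}

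Every subnormal operator $S$ on a separable Hilbert space $\M$ fits our setting: take a minimal normal extension for $A$ and an orthonormal basis of $\M$ for $\G$. Write $d_S$ for the function $d$. By Theorems \ref{trace} and \ref{gap}, it depends, up to null sets, neither on the generators nor on the normal extension.

\begin{corollary}\label{traceclass}
A subnormal operator $S$ has a trace class self-commutator if and only if $d_S\in L^1(m)$. If $S-\lambda$ has closed range for a.e.\ $\lambda$, then
\[
\pi\tr[S^*,S]=\int_\CC\dim\ker(S-\lambda)^*\,dm(\lambda),
\]
whether or not the trace is finite.
\end{corollary}

\begin{proof}
The first assertion is contained in Theorem \ref{trace}. Let $\lambda\in\Lambda$ and let $\omega$ be admissible. Each vector of $\ker(S-\lambda)^*$ defines an $\omega$-bounded point evaluation, since $\omega$ is bounded below on bounded intervals. By \eqref{absorb}, each $\omega$-bounded point evaluation vanishes on $\PP\cap(S-\lambda)\M$. Hence
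\[
\dim\ker(S-\lambda)^*\le d_S(\lambda)\le\dim\big(\M/(S-\lambda)\M\big).
\]
The outer terms agree when the range is closed.
\end{proof}

Example \ref{dbar} shows that the closed range hypothesis cannot be dropped from the second assertion.

For hyponormal operators, comparisons like the next one are known when the intertwining operator is of trace class; see \cite{BS,Berger,MP}. For subnormal operators, boundedness is enough.

\begin{theorem}\label{quasi}
Let $S$ and $S'$ be subnormal operators on separable Hilbert spaces. Suppose that $YS=S'Y$ for a bounded operator $Y$ with dense range. Then $d_{S'}\le d_S$ a.e., and
\[
\tr[S'^*,S']\le\tr[S^*,S].
\]
In particular, the self-commutators of quasisimilar subnormal operators have the same trace. If it is finite, the two operators have the same principal function.
\end{theorem}

\begin{proof}
If the sequence $\{g_k\}$ generates the space of $S$, then $\{Yg_k\}$ generates that of $S'$. Applying $Y$ to $g(v)-(S-\lambda)h$ and to $h$, we see that the corresponding matrices satisfy $\Gamma_n'\le\|Y\|^2\Gamma_n$. By Theorem \ref{gap}, for a.e.\ $\lambda$ the matrix $\Gamma_n'$ has at least $n-r_n(\lambda)$ eigenvalues that are $O(\eps^2\log(1/\eps))$. The same theorem for $S'$ gives $r_n'(\lambda)\le r_n(\lambda)$. Thus $d_{S'}\le d_S$ a.e. The remaining assertions follow from Theorem \ref{trace}, since quasisimilarity provides such an operator $Y$ in both directions.
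\end{proof}

\section{Concluding remarks}

A system of iterations of a normal operator can be incomplete for two reasons only. Either $\G$ misses directions in the spectral fibers, or there are weighted bounded point evaluations on a set of positive area. Formula \eqref{formula} measures the second obstruction exactly, and Theorem \ref{sharp} shows that the conditions on the weight cannot be relaxed.

Like the criterion given by Thomson's theorem, \eqref{szego} is stated through an extremal problem. We do not evaluate the infimum in closed form, as Szeg\H{o}'s formula does on the circle. For one vector, Thomson's theorem also says more than Theorem \ref{criterion}, since it yields an open set of unweighted evaluations. Example \ref{dbar} rules this out in general. It would be interesting to know for which normal operators the constant weight gives a correct criterion for every finite set $\G$.

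\end{document}
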